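\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ZG}{\mathbb Z[G]}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wh}{\mathrm{Wh}}

\title{Minimal algebraic complexes over almost all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the proportion of groups of order at most $x$ which satisfy the D(2) property tends to $1$ as $x\to\infty$. In fact, over almost every finite group a cohomologically 2 dimensional finite complex is determined up to simple homotopy by its Euler characteristic, and free summands cancel in $\Omega_3(\Z)$. The main step is to construct efficient presentations for almost all finite $p$--groups.
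\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Call a finite connected cell complex \emph{cohomologically 2 dimensional} if its cohomology vanishes above dimension 2 for every local coefficient system. Wall's D(2)--problem, which dates from 1965, asks whether such a complex must have the homotopy type of a finite 2--complex \cite{Wall}. A close relative is the relation gap problem. Given $G=F/R$ with $F$ free of finite rank, this asks whether $R$ can need more generators as a normal subgroup than $R/[R,R]$ needs as a $\ZG$ module.

For infinite groups, counterexamples to the D(2)--problem and examples of relation gaps have recently appeared \cite{OpenAI, BBMN, Ivan}. For finite groups, which have been the subject of much of the work on these problems, both are to our knowledge still open.

\begin{definition}
A group $G$ has the \emph{D(2) property} if Wall's question has a positive answer for all complexes whose fundamental group is $G$.
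\end{definition}

Finite groups have so far been treated one family at a time. The property is known for abelian groups \cite{Brow} and for dihedral groups, where the proof was completed by Mannan and O'Shea \cite{MO}. It is also known for the other finite subgroups of $SO(3)$ \cite{Hamb, HK, John}, and for various groups with periodic cohomology \cite{HN, John, Nich}. These families have density zero among finite groups.

The route taken in \cite{MO} has two parts. One classifies the modules which can occur as $\pi_2$, which make up a stable class $\Omega_3(\Z)$, and one realizes the $k$--invariants of each. Both parts start from a presentation whose Euler characteristic is as small as the algebra permits. For a general finite group, finding such a presentation is the first difficulty. In any presentation of a finite group $G$, the relators outnumber the generators by at least the number of generators of $H_2(G;\Z)$. When equality holds the presentation, and the group, are called \emph{efficient}. Swan showed that not all finite groups are efficient \cite{Swan1}. Whether all finite $p$--groups are efficient is a long-standing question (see \cite[I.4.4]{Serr}). A relation gap over a finite group can be closed by enlarging the group by a direct factor \cite{Harl}, but this says nothing about the original group.

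We will carry out the whole program for a typical finite group. Groups are counted up to isomorphism. A statement holds for \emph{almost all} finite groups if the proportion of groups of order at most $x$ for which it holds tends to 1 as $x\to\infty$. For groups of order $p^n$ the phrase refers to the limit $n\to \infty$ with $p$ fixed. We rely on the following recent theorem of Su and Xia (see also Li and Qiao \cite{LQ}).

\begin{theorem}\label{suxia}
{\rm \cite{SX}} There is a constant $c>0$ such that, with $n=\lfloor\log_2x\rfloor$, all but a proportion $O(2^{-cn^2})$ of the groups of order at most $x$ have order $2^n$ and nilpotency class two. For each prime $p$, almost all groups of order $p^n$ have nilpotency class two.
\end{theorem}

Our main result lists all cohomologically 2 dimensional finite complexes over almost every $p$--group. Write $Y\vee rS^2$ for the wedge of $Y$ with $r$ copies of $S^2$.

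\bigskip
\noindent{\bf Theorem A} {\sl Let $p$ be prime. Almost every group $G$ of order $p^n$ has efficient presentations
$$\langle \Sigma\mid r_1^e,r_2,\dots,r_m\rangle,\qquad 1\le e\le p/2,$$
whose 2--complexes $Y_e$ have the following property. Every cohomologically 2 dimensional finite complex with fundamental group $G$ is simple homotopy equivalent to one of
$$Y_e\quad(1\le e\le p/2),\qquad\qquad Y_1\vee rS^2\quad(r\ge1),$$
and no two complexes in this list are homotopy equivalent.}

\bigskip
When $p=2$ the list has just one complex for each Euler characteristic, and we obtain:

\bigskip
\noindent{\bf Theorem B} {\sl Almost all finite groups satisfy the D(2) property. More precisely, for some $c>0$, all but a proportion $O(x^{-c})$ of the groups $G$ of order at most $x$ have an efficient presentation, with 2--complex $Y$, such that:
\begin{enumerate}
\item[(i)] every cohomologically 2 dimensional finite complex with fundamental group $G$ is simple homotopy equivalent to $Y\vee rS^2$ for some $r\geq0$;
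\item[(ii)] every module in $\Omega_3(\Z)$ is isomorphic to $\pi_2(Y)\oplus\ZG^r$ for some $r\geq0$;
\item[(iii)] no surjection onto $G$ from a free group of finite rank has a relation gap.
\end{enumerate}}

\medskip
We do not settle the problem for every finite group. In particular the construction uses a large supply of commuting elements, which some groups of class two lack.

\medskip
\noindent{\it Outline of Proof of Theorem A}: The groups which matter are central extensions of $\F_p^d$ by $\F_p^s$, with $s$ close to $d/2$. The obvious presentation of such a group includes about $ds$ relators saying that $\F_p^s$ is central, and an efficient presentation has no room for them. It is not enough to show that they are redundant in every nilpotent quotient, since without them the group might be infinite.

In \S\ref{generic} we show that in a random extension certain elements $y$ have centralizers so large that all of $\F_p^s$ is generated by commutators of elements commuting with $y$. In \S\ref{pres} we record this fact using only relators which homology requires in any case. These relators force a few generators to centralize $\F_p^s$, and centrality then spreads to the rest. The presentation obtained is efficient, and deleting its first relator multiplies the order of the group by just $p$.

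In \S\ref{tuples} we use this last property to classify all generating tuples of the relation module, up to elementary moves. This deals with cancellation and $k$--invariants together, and in \S\ref{real} we translate it into topology. Finally in \S\ref{count} we pass from random extensions to isomorphism classes of groups, and apply Theorem \ref{suxia}, which is used nowhere else.

\section{Generic central extensions}\label{generic}

Fix a prime $p$. All implied constants may depend on $p$. We write $[v,w]=v^{-1}w^{-1}vw$ and $v^w=w^{-1}vw=v[v,w]$.

Let $V=\F_p^d$ and $Z=\F_p^s$, where $d$ is large and $1\le s\le 2d/3$. A class $\xi\in H^2(V;Z)$ determines a central extension
$$1\to Z\to G_\xi\to V\to1.$$
Taking commutators in $G_\xi$ gives an alternating bilinear map $\omega\colon V\times V\to Z$. By the universal coefficient theorem, $H^2(V;Z)$ has dimension $s\binom{d+1}2$, and $\xi\mapsto\omega$ is a linear surjection onto the space of all alternating maps. Thus if $\xi$ is uniformly distributed, so is $\omega$.

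Let $k=\lceil\sqrt d\,\rceil$ and $l=\lceil\sqrt{2k}\,\rceil$. Partition the standard basis $\Sigma$ of $V$ as
$$\Sigma=U\sqcup A\sqcup B\sqcup A'\sqcup B'\sqcup T,$$
where $|U|=2k$ and each of $A,B,A',B'$ has $2k+2kl$ elements. Then $|T|=d-O(d^{3/4})$. Fix bijections $A\to A'$ and $B\to B'$, written $a\mapsto a'$ and $b\mapsto b'$.

Divide $A$ into single elements $a_u$, for $u\in U$, and blocks $A(\epsilon,\mu)$ of size $k$, for $\epsilon\in\{0,1\}$ and $1\le\mu\le l$. Divide $B$ into elements $b_u$ and blocks $B(\epsilon,\mu)$ in the same way. Choose an injection $u\mapsto(\mu_u,\nu_u)$ from $U$ to $\{1,\dots,l\}^2$. For each $i=(u,\epsilon)$ in the index set $\mathcal I=U\times\{0,1\}$, put
$$y_i=a_u+b_u+\epsilon u,\qquad A_i=A(\epsilon,\mu_u),\qquad B_i=B(\epsilon,\nu_u).$$
These choices are made so that the following subsets of $A\times B$ are pairwise disjoint:
\begin{equation}\label{pairs}
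A_i\times B_i,\qquad \{a_u\}\times B_i,\qquad A_i\times\{b_u\}\qquad\qquad(i=(u,\epsilon)\in\mathcal I).
\end{equation}
They do not cover $A\times B$, as they contain no pair $(a_u,b_u)$.

\begin{definition}\label{good}
The class $\xi$ is \emph{good} if it satisfies the following conditions.
\begin{enumerate}
\item[(G1)] The elements $\omega(u_1,u_2)$, for $u_1,u_2\in U$, span $Z$.
\item[(G2)] For each $i\in\mathcal I$ there are vectors $x^{(i)}\in x+\mathrm{span}(T)$, one for each $x\in A_i\cup B_i$, such that $\omega(y_i,x^{(i)})=0$ and the elements $\omega(a^{(i)},b^{(i)})$, for $(a,b)\in A_i\times B_i$, span $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{mostgood}
The proportion of classes $\xi\in H^2(V;Z)$ which are not good is $O(p^{-d/4})$.
\end{lemma}

\begin{proof}
There are fewer than $p^s$ hyperplanes in $Z$, so $N$ independent uniform vectors fail to span $Z$ with probability less than $p^{s-N}$. As $\binom{2k}2\ge d$, condition (G1) fails with probability less than $p^{s-d}$.

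Now fix $i$. Except with probability less than $p^{s-|T|}$, the linear map $\omega(y_i,-)$ takes $\mathrm{span}(T)$ onto $Z$. Condition on a value of this linear map with that property. We may then choose vectors $x^{(i)}\in x+\mathrm{span}(T)$ in its kernel. These vectors together with $y_i$ are linearly independent, so they extend to a basis of $V$. The conditioning fixes only the values of $\omega$ on pairs from this basis which include $y_i$. Hence the $k^2\ge d$ values $\omega(a^{(i)},b^{(i)})$ are still independent and uniform, and they fail to span $Z$ with probability less than $p^{s-d}$.

Summing over the $4k$ indices, $\xi$ fails to be good with probability at most $(8k+1)p^{s-|T|}$. Finally $s-|T|\le -d/3+O(d^{3/4})$.
\end{proof}

\section{Efficient presentations}\label{pres}

In this section $\xi$ is good and $G=G_\xi$. Let $F$ be the free group on $\Sigma$, and let $\pi\colon F\to G$ send each generator to any lift of the corresponding vector of $V$. By (G1) we have $Z=[G,G]$, and $\pi$ is surjective. Let $R$ be its kernel.

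For a group $H$ write $H^*=H^p[H,H]$ and $H^{**}=(H^*)^p[H^*,H]$. Then $F^{**}\subset R\subset F^*$. Recall that $F^*/F^{**}$ is a vector space over $\F_p$, with a basis consisting of the powers $x^p$, for $x\in\Sigma$, and one commutator $[x_1,x_2]$ for each unordered pair of distinct generators \cite{Higm}. The commutator induces an alternating bilinear map $V\times V\to F^*/F^{**}$.

By (G1) we can select $s$ of these basic commutators $z_1,\dots,z_s$, each with both entries in $U$, which map to a basis of $Z$. Let
$$E=\langle z_1,\dots,z_s\rangle\subset F.$$
For $w\in F^*$, choose $\zeta\in E$ with $\pi(\zeta)=\pi(w)$ and put $\rho(w)=w\zeta^{-1}\in R$.

We now let $y_i$ denote the word $a_ub_uu^\epsilon\in F$. Similarly $x^{(i)}$ will denote a word which represents the vector of that name in (G2), and consists of $x$ followed by letters from $T$.

\begin{lemma}\label{nielsen}
For each $i\in\mathcal I$ there are elements $\zeta^{(i)}_{ab}\in E$, for $(a,b)\in A_i\times B_i$, which generate the group $E$ and satisfy $\pi(\zeta^{(i)}_{ab})=\pi([a^{(i)},b^{(i)}])$.
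\end{lemma}

\begin{proof}
By (G2) the prescribed images form a spanning $k^2$--tuple in $Z$. Since $k^2>s$, the group $\mathrm{SL}_{k^2}(\F_p)$ acts transitively on such tuples. Our tuple can therefore be reached from $(\pi (z_1),\dots,\pi (z_s),0,\dots,0)$ by repeatedly adding one entry to another. Perform the corresponding multiplications on the tuple $(z_1,\dots,z_s,1,\dots,1)$. None of them changes the subgroup which it generates.
\end{proof}

We take the following elements of $R$ as relators:
$$\begin{array}{lll}
\text{(R1)}&\rho(x^p),&x\in\Sigma;\\[2pt]
\text{(R2)}&\rho([x_1,x_2]),&\text{for each basic commutator other than the $z_j$,}\\
&&\text{omitting the pairs in $A\times B$ and in $A'\times B'$};\\[2pt]
\text{(R3)}&\rho([a,b][a',b']^{-1}),&(a,b)\in A\times B;\\[2pt]
\text{(R4)}&[y_i,x^{(i)}],&i\in\mathcal I,\ x\in A_i\cup B_i;\\[2pt]
\text{(R5)}&[a^{(i)},b^{(i)}]\,(\zeta^{(i)}_{ab})^{-1},\quad&i\in\mathcal I,\ (a,b)\in A_i\times B_i;\\[2pt]
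\text{(R6)}&\rho([a,b]),&(a,b)\in A\times B\text{ lying in none of the sets (\ref{pairs})}.
\end{array}$$

\begin{lemma}\label{collapse}
The normal closure of the relators {\rm(R1)--(R5)} contains $F^{**}$.
\end{lemma}

\begin{proof}
We work in the group $\Gamma$ defined by these relators, and keep the name $E$ for the image of $E$.

By (R4) the element $y_i$ commutes with each $[a^{(i)},b^{(i)}]$. By (R5) and Lemma \ref{nielsen} these commutators generate $E$. Thus every $y_i$ centralizes $E$, and hence so does
$$u=y_{(u,0)}^{-1}\,y_{(u,1)}$$
for every $u\in U$. That is, $E$ is a central subgroup of $\langle U\rangle$.

Let $x\in\Sigma$. For $u\in U$ we have $[u,x]\in E$, either by (R2) or because this commutator is trivial or is some $z_j^{\pm1}$. So $u^x\in uE$. If $z_j=[u_1,u_2]$, then for some $\zeta_1,\zeta_2\in E$ we have
$$z_j^x=[u_1\zeta_1,u_2\zeta_2]=[u_1,u_2]=z_j.$$
Therefore $E$ is central in $\Gamma$.

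The same calculation now shows that $x$ commutes with $[v,w]$ whenever $[v,x]$ and $[w,x]$ lie in $E$. Take $(a,b)\in A\times B$. By (R2), the element $[a,b]$ commutes with all generators outside $A\cup B$, and $[a',b']$ commutes with all generators outside $A'\cup B'$. By (R3) these two elements agree modulo $E$, so both are central.

Every commutator of two generators is now central, so $[\Gamma,\Gamma]$ is central and is generated by them. By (R1) each $x^p$ lies in $E\subset[\Gamma,\Gamma]$. Hence $\Gamma^*=[\Gamma,\Gamma]$ and $[x_1,x_2]^p=[x_1^p,x_2]=1$. Thus $\Gamma^{**}=1$.
\end{proof}

\begin{lemma}\label{basis}
The relators {\rm(R1)--(R6)} map to a basis of $R/F^{**}$.
\end{lemma}

\begin{proof}
The subspace $R/F^{**}$ of $F^*/F^{**}$ is complementary to the span of the $z_j$. So we may work in the quotient of $F^*/F^{**}$ by this span, where $\rho(w)$ has the same image as $w$.

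There the relators (R1)--(R3) are linearly independent. After factoring them out as well, we are left with a space having basis $c_{ab}=[a,b]=[a',b']$, for $(a,b)\in A\times B$, in which all other basic commutators vanish. The words $y_i$ and $x^{(i)}$ have no letters from $A'\cup B'$. So for $i=(u,\epsilon)$, $a\in A_i$ and $b\in B_i$, bilinearity gives
$$[a^{(i)},b^{(i)}]=c_{ab},\qquad[y_i,b^{(i)}]=c_{a_ub},\qquad[y_i,a^{(i)}]=-c_{ab_u}$$
in this space. The sets (\ref{pairs}) are disjoint, so up to sign (R4) and (R5) give distinct basis vectors. The relators (R6) give the remaining ones.
\end{proof}

The number of relators is therefore $m=\binom{d+1}2-s$. List them as $r_1,\dots,r_m$, with $r_1$ of type (R6).

\begin{lemma}\label{efficient}
The presentation $\langle\Sigma\mid r_1,\dots,r_m\rangle$ is an efficient presentation of $G$, and $R/R^p[R,F]$ has dimension $m$. The group $\langle\Sigma\mid r_2,\dots,r_m\rangle$ has order $p|G|$.
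\end{lemma}

\begin{proof}
By Lemmas \ref{collapse} and \ref{basis}, the normal closure of $r_1,\dots,r_m$ is $R$, and that of $r_2,\dots,r_m$ has index $p$ in $R$. The space $R/R^p[R,F]$ is spanned by $m$ elements and maps onto $R/F^{**}$, so its dimension is $m$. Hopf's formula gives
\begin{equation}\label{hopf}
R/[R,F]\cong\Z^d\oplus H_2(G;\Z).
\end{equation}
Hence the finite $p$--group $H_2(G;\Z)$ needs exactly $m-d$ generators.
\end{proof}

The choice of generators made at the start of this section is no restriction.

\begin{lemma}\label{nogap}
No surjection $F'\to G$, with $F'$ free of finite rank, has a relation gap.
\end{lemma}

\begin{proof}
Let $F'$ have rank $d'$, and let $R'$ be the kernel. After Nielsen transformations we may assume that $d$ of the free generators map to the basis $\Sigma$ of $V$, except that one element of $T$ may be multiplied by a nonzero scalar. Since Definition \ref{good} involves $T$ only through its span, our construction applies to these $d$ generators. They generate $G$, so after further Nielsen transformations the other $d'-d$ generators map to $1$. Thus $R'$ is normally generated by $m+d'-d$ elements. On the other hand $R'/[R',F']\cong\Z^{d'}\oplus H_2(G;\Z)$, so the module $R'/[R',R']$ needs at least $d'+m-d$ generators.
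\end{proof}

\section{Generating tuples of the relation module}\label{tuples}

We keep the notation of \S\ref{pres}, and take $d$ large enough that $m\ge4d$. Put $\Lambda=\ZG$; our modules are right modules. The relation module $M=R/[R,R]$ lies in the usual exact sequence
\begin{equation}\label{res}
0\to M\to\Lambda^d\stackrel{\partial_1}\longrightarrow\Lambda\to\Z\to0.
\end{equation}
Completing $\partial_1$ to an algebraic 2--complex $\Lambda^t\to\Lambda^d\to\Lambda$ amounts to choosing a $t$--tuple which generates $M$. In this section we classify these tuples. The arguments are of a type familiar from the work of Forster and Swan on numbers of generators \cite{Swan2}, and of Browning on 2--complexes \cite{Brow}. Because $m$ is so much larger than $d$, they can be given directly.

An \emph{elementary move} on a tuple $f=(f_1,\dots,f_t)$ replaces an entry $f_i$ by $f_i+f_j\lambda$, where $j\neq i$ and $\lambda$ lies in the ring. We write $f\sim g$ if $f$ and $g$ are related by a sequence of such moves.

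\begin{lemma}\label{finite}
Let $f$ and $g$ be generating $t$--tuples of a module over a finite ring $S$. Then $g\sim(f_1\lambda,f_2,\dots,f_t)$ for some unit $\lambda\in S$.
\end{lemma}

\begin{proof}
Each tuple defines a surjection from $S^t$, which is the direct sum of a projective cover and a zero map. The projective covers are isomorphic, and by the Krull--Schmidt theorem so are their complements. Hence $g=f\alpha$ for some $\alpha\in\GL_t(S)$. A finite ring has stable rank one, so $\alpha$ is the product of a matrix $\mathrm{diag}(\lambda,1,\dots,1)$ and elementary matrices \cite{Bass}.
\end{proof}

Let $q\ne p$ be prime. The terms of (\ref{res}) are free abelian, so it remains exact modulo $q$. By Maschke's theorem $M/qM$ is then a direct summand of $(\Lambda/q\Lambda)^d$. It follows that $M/NM$ is generated by $d$ elements whenever $N$ is squarefree and prime to $p$.

\begin{lemma}\label{forster}
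Let $f$ be a generating $t$--tuple of $M$, with $t\ge4d$, and let $j\ge1$. Given any $2d$ positions, there is a tuple $f'\sim f$, congruent to $f$ modulo $p^j$, whose entries in those positions generate a submodule of $p$--power index.
\end{lemma}

\begin{proof}
We may take the positions to be $1,\dots,2d$. If $N$ is prime to $p$, then an elementary move over $\Lambda/N\Lambda$ lifts to a move over $\Lambda$ whose coefficient is divisible by $p^j$. We use only such lifts.

Pick a prime $q\ne p$. By Lemma \ref{finite} we can arrange that the first $d$ entries generate $M/qM$. They then generate a submodule $M_0$ of finite index in $M$. Let $N$ be the product of the primes other than $p$ which divide this index. The last $t-d$ entries generate $M/(M_0+NM)$, a module which can be generated by $d$ elements. Apply Lemma \ref{finite} to these $t-d$ entries alone, so that it is generated by the entries in positions $d+1,\dots,2d$. The submodule generated by the first $2d$ entries now has finite index, divisible by no prime other than $p$.
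\end{proof}

\begin{lemma}\label{localglobal}
Let $f$ and $g$ be generating $t$--tuples of $M$, with $t\ge4d$. If their images in $M/p^jM$ are related by elementary moves for every $j$, then $f\sim g$.
\end{lemma}

\begin{proof}
Call the first $2d$ entries of a tuple its head, and the others its tail. By Lemma \ref{forster} we may assume that the head of $f$ generates a submodule $M_0$ of $p$--power index. For a prime $q\ne p$ the head then generates $M/qM$. Adding combinations of it to the tail, we may assume that the tail also generates $M/qM$. So the tail of $f$ generates a submodule $M_1$ of finite index. Choose $j$ so that $p^j$ annihilates both $M/M_0$ and the $p$--primary part of $M/M_1$.

By hypothesis we may assume that $g\equiv f$ modulo $p^{j+1}$. By Lemma \ref{forster} we may also assume that the tail of $g$ generates a submodule $M_2$ of $p$--power index. Now
$$p^jM\subset M_1+p^{j+1}M=M_2+p^{j+1}M.$$
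As $M/M_2$ is a finite $p$--group, this implies $p^jM\subset M_2$.

Every difference $g_i-f_i$ therefore lies in both $M_0$ and $M_2$. So we can use the head of $f$ to turn the tail of $f$ into that of $g$, and then use the tail of $g$ to turn the head of $f$ into that of $g$.
\end{proof}

Let $\bar r_i$ be the image of $r_i$ in $M$. For $t\ge m$ and $1\le e\le p-1$, define the $t$--tuple
$$f^{(e)}=(e\bar r_1,\bar r_2,\dots,\bar r_m,0,\dots,0).$$

\begin{lemma}\label{classify}
Let $g$ be a generating $t$--tuple of $M$. Then $t\ge m$. After possibly changing the sign of one entry of $g$, we have $g\sim f^{(e)}$ for some $e\le p/2$. If $t>m$ we may take $e=1$.
\end{lemma}

\begin{proof}
The module $M$ maps onto the trivial module $R/R^p[R,F]\cong\F_p^m$, so $t\ge m$.

Let $M'$ be the submodule generated by $\bar r_2,\dots,\bar r_m$. By the last part of Lemma \ref{efficient}, the quotient $M/M'$ is cyclic of order $p$, generated by $\bar r_1$. In particular each $f^{(e)}$ generates $M$. Also, if $\lambda\in\Lambda$ is invertible modulo $p$, then $\bar r_1\lambda\in e\bar r_1+M'$ for some $1\le e\le p-1$, so
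$$(\bar r_1\lambda,\bar r_2,\dots,\bar r_m,0,\dots,0)\sim f^{(e)}.$$
Lemma \ref{finite} now shows that for each $j$ there is an $e$ with $g\sim f^{(e)}$ modulo $p^j$. Some $e$ serves for infinitely many $j$, and hence for all $j$. By Lemma \ref{localglobal} we have $g\sim f^{(e)}$.

Changing the sign of the first entry of $f^{(e)}$ gives a tuple equivalent to $f^{(p-e)}$. This sign change respects the relation $\sim$, so we can arrange that $e\le p/2$. If $t>m$, then moves between the first and last entries take the pair $(e,0)$ in $(M/M')^2$ to $(1,0)$. Using $\bar r_2,\dots,\bar r_m$ to remove the errors in $M'$ then gives $f^{(e)}\sim f^{(1)}$.
\end{proof}

\section{Realizing the algebraic complexes}\label{real}

The kernel of $\langle\Sigma\mid r_2,\dots,r_m\rangle\to G$ has order $p$, so it is generated by $r_1^e$ for any $1\le e\le p-1$. Hence
$$\langle\Sigma\mid r_1^e,r_2,\dots,r_m\rangle$$
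is again an efficient presentation of $G$. Let $Y_e$ be its 2--complex. The boundaries of the 2--cells of $Y_e\vee(t-m)S^2$, taken in the universal cover, form the tuple $f^{(e)}$.

We need two standard consequences of the stability theorems of Bass \cite{Bass}, valid for any finite group $G$. A finitely generated stably free $\ZG$ module of rank at least 2 is free. Also, for $t\ge2$ the group $\GL_t(\ZG)$ maps onto the Whitehead group $\Wh(G)$.

\begin{lemma}\label{realize}
Let $X$ be a cohomologically 2 dimensional finite complex with fundamental group $G$. Then $X$ is simple homotopy equivalent to $Y_e$ for some $1\le e\le p/2$, or to $Y_1\vee rS^2$ for some $r\ge1$.
\end{lemma}

\begin{proof}
We begin with the construction of Wall \cite[\S2]{Wall}. Choose a map $Y_1\to X$ inducing an isomorphism on $\pi_1$. As $\pi_2(X)$ is finitely generated, this extends to a 2--connected map $\varphi\colon K\to X$, where $K$ is the wedge of $Y_1$ with finitely many 2--spheres. The algebraic mapping cone of $C_*(\tilde K)\to C_*(\tilde X)$ is a finite free complex. It has no homology below dimension 3, and no cohomology above dimension 3 with any coefficients. Its only homology is therefore $\pi_3(\varphi)$, in dimension 3, and this module is stably free. Adding further spheres to $K$, mapped trivially, we make it free. Attaching 3--cells to $K$ along a basis gives a finite 3--complex $X'$ and a homotopy equivalence $X'\to X$.

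Write $C_*=C_*(\tilde X')$. Since $H^3(X';C_3)=0$, the map $\partial_3$ is split injective. So $P=C_2/\partial_3C_3$ is stably free, and $C_*$ maps by a chain homotopy equivalence onto the complex
\begin{equation}\label{alg}
P\to\Lambda^d\stackrel{\partial_1}\longrightarrow\Lambda.
\end{equation}
The image of $P$ is $M$, which maps onto the trivial module $\F_p^m$. Hence $P$ has rank $t\ge m$, and is free.

As $\GL_t(\Lambda)$ maps onto $\Wh(G)$, we can choose a basis of $P$ for which the resulting equivalence between $C_*(\tilde X)$ and (\ref{alg}) has zero torsion. This remains true if the basis is altered by elementary moves and changes of sign. By Lemma \ref{classify} we may therefore assume that the basis maps to $f^{(e)}$, where $e\le p/2$, and $e=1$ if $t>m$.

Let $Y=Y_e\vee(t-m)S^2$. The identity map of 1--skeleta extends to a map $Y\to K$. We are free to alter this on each 2--cell by an element of $\pi_2(K)=\ker(\partial_2\colon C_2\to C_1)$. So we can arrange that the 2--cells of $\tilde Y$ go to lifts in $C_2$ of the chosen basis of $P$. The composite of $C_*(\tilde Y)\to C_*$ with the projection to (\ref{alg}) is then an isomorphism of based complexes. Thus $Y\to X'\to X$ is a simple homotopy equivalence.
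\end{proof}

Recall that $\Omega_3(\Z)$ consists of the modules stably isomorphic to $J=\pi_2(Y_1)$.

\begin{lemma}\label{modules}
If $p=2$ or $3$, then every module in $\Omega_3(\Z)$ is isomorphic to $J\oplus\Lambda^r$ for some $r\geq0$.
\end{lemma}

\begin{proof}
We use the reduction in \cite[\S2]{MO}. If $J'\oplus\Lambda^a\cong J\oplus\Lambda^b$, we have an exact sequence
$$0\to J'\oplus\Lambda^a\to\Lambda^{m+b}\to M\to0.$$
The inclusion of $\Lambda^a$ has torsion free cokernel $P$. It splits, since free modules are injective relative to $\ZG$ lattices. So $P$ is stably free, and $J'$ is the kernel of a surjection $P\to M$. As before $P$ is free of rank $t\ge m$. By Lemma \ref{classify} it has a basis which maps to $f^{(1)}$. Hence $J'\cong J\oplus\Lambda^{t-m}$.
\end{proof}

For larger $p$ we distinguish the complexes $Y_e$ by the bias invariant of Metzler \cite{Metz}.

\begin{lemma}\label{bias}
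Suppose that $\Aut(G)$ is a $p$--group. If $Y_e\simeq Y_{e'}$, then $e\equiv\pm e'$ modulo $p$.
\end{lemma}

\begin{proof}
The group $H_2(Y_e;\Z)\cong\Z^{m-d}$ maps onto $H=H_2(G;\Z)\otimes\F_p$, which has dimension $m-d$ by (\ref{hopf}). A basis of $H_2(Y_e;\Z)$ thus gives a nonzero element $o_e$ of the top exterior power of $H$, well defined up to sign.

There is a map $Y_e\to Y_1$ which is the identity on 1--skeleta and has matrix $\mathrm{diag}(e,1,\dots,1)$ on integral 2--chains. The two complexes have the same integral 1--boundaries, so this map has determinant $\pm e$ on $H_2$. Hence $o_e=\pm e\,o_1$.

A homotopy equivalence $Y_e\to Y_{e'}$ induces an automorphism of $G$ carrying $o_e$ to $\pm o_{e'}$. But a $p$--group acts trivially on a one dimensional space over $\F_p$.
\end{proof}

\section{From extensions to isomorphism classes}\label{count}

It remains to show that almost every group of order $p^n$ and class two is of the form $G_\xi$ with $\xi$ good. This is an orbit count of the kind begun by Higman \cite{Higm} and sharpened in \cite{BLQR, LQ, SX}. We include the form that we need, and claim no novelty for the method. Throughout, $n$ is large and $c$ denotes a positive constant which may change from one statement to the next.

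\begin{lemma}\label{burnside}
Let $V$ and $Z$ be vector spaces over $\F_p$, with dimensions $d$ and $s$ between $n/4$ and $n$. For $(g,h)\in\GL(V)\times\GL(Z)$, let $\phi(g,h)$ be the proportion of $H^2(V;Z)$ fixed by $(g,h)$. Then
$$\sum_{(g,h)\ne(1,1)}\phi(g,h)=O(p^{-cn^2}).$$
\end{lemma}

\begin{proof}
We have $H^2(V;Z)=\Hom(W,Z)$, where $W=H_2(V;\F_p)$ lies in a natural exact sequence
$$0\to{\textstyle\bigwedge^2}V\to W\to V\to0.$$
The class $\xi$ is fixed precisely when $\xi g=h\xi$.

Let $\kappa(g)$ be the largest dimension of a subspace $D\subset V$ with $D\cap gD=0$. Take $D$ of this dimension and put $D_1=D\oplus gD$. By maximality, each $v\notin D_1$ satisfies $gv\in\lambda_vv+D_1$ for a scalar $\lambda_v$. If $\dim V/D_1\ge2$, then comparing $v$, $w$ and $v+w$, for $v,w$ independent modulo $D_1$, shows that $\lambda_v$ is constant. So in all cases $g$ differs from a scalar by a map of rank at most $2\kappa(g)+1$, and $g$ is scalar if $\kappa(g)=0$. The same applies to the dual map $h^*$ on $Z^*$. Hence for $\kappa\geq1$ there are at most $p^{O(\kappa n)}$ pairs with $\max(\kappa(g),\kappa(h^*))=\kappa$.

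Suppose $\kappa(g)=\kappa\geq1$. Choose $D$ of dimension $\lceil\kappa/2\rceil$ with $D\cap gD=0$, and write $V=D\oplus gD\oplus D'$. Since $\kappa\le d/2$ we have $\dim D'\ge d/2-1$. The subspace $D\wedge D'$ of $W$ meets $gD\wedge V$ trivially, and so meets its own image under $g$ trivially. The values of a fixed $\xi$ on that image are determined by its values on $D\wedge D'$. So the fixed classes have codimension at least $s\kappa(d/2-1)/2$. If instead $\kappa(h^*)=\kappa$, the same reasoning applied to $\xi^*\colon Z^*\to W^*$ gives codimension at least $\kappa\dim W$. In either case $\phi(g,h)\le p^{-c\kappa n^2}$. Summing over $\kappa\ge1$ gives a bound of the required form.

Finally suppose that $g$ and $h$ are scalars $\lambda$ and $\mu$, not both 1. Then $g$ acts as $\lambda^2$ on $\bigwedge^2V$ and as $\lambda$ on $V$, and one of these differs from $\mu$. So $g-\mu$ has rank at least $d$ on $W$, and $\phi(g,h)\le p^{-ds}$.
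\end{proof}

\begin{lemma}\label{density}
All but a proportion $O(p^{-cn})$ of the groups of order $p^n$ and class two are isomorphic to some $G_\xi$, where $0.6n\le d\le0.7n$, $s=n-d$, the class $\xi$ is good, and $\Aut(G_\xi)$ is a $p$--group.
\end{lemma}

\begin{proof}
For $0.6n\le d\le0.7n$ we have $n-d\le2d/3$, as required in \S\ref{generic}. Put
$$L_d=\frac{p^{(n-d)\binom{d+1}2}}{|\GL_d(\F_p)|\,|\GL_{n-d}(\F_p)|},\qquad\qquad L=\sum_{0.6n\le d\le0.7n}L_d.$$
The term with $d=\lceil2n/3\rceil$ shows that
\begin{equation}\label{lower}
L\ge p^{2n^3/27-2n^2}.
\end{equation}

By Lemmas \ref{mostgood} and \ref{burnside}, all but a proportion $O(p^{-cn})$ of the classes $\xi$ are good and have trivial stabilizer in $\GL(V)\times\GL(Z)$. For these $Z=[G_\xi,G_\xi]$, so the group $G_\xi$ determines both $d$ and the orbit of $\xi$. Moreover every automorphism of $G_\xi$ acts trivially on $V$ and $Z$, so $\Aut(G_\xi)\cong\Hom(V,Z)$ is a $p$--group. Thus there are at least $(1-O(p^{-cn}))L$ groups of the stated kind. It suffices to show that there are at most $(1+O(p^{-cn}))L$ groups of order $p^n$ and class two.

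Such a group is a central extension of its abelianization $Q$ by its commutator subgroup $C$. There are at most $p^{O(n)}$ possibilities for the pair $(Q,C)$. Let $Q$ be the direct sum of nontrivial cyclic groups of orders $q_1,\dots,q_d$, of which exactly $a$ exceed $p$. Let $|C|=p^\gamma$ and $|C/pC|=p^\sigma$. Then $d+a+\gamma\le n$. By the universal coefficient theorem,
\begin{equation}\label{htwo}
|H^2(Q;C)|=\prod_{i\le j}\bigl|C/\gcd(q_i,q_j)C\bigr|\le p^{\sigma\binom{d+1}2+(\gamma-\sigma)\binom{a+1}2}\le p^{\gamma\binom{d+1}2}.
\end{equation}
Now $\gamma d^2/2\le\frac2{27}(d+\gamma)^3$. If $d$ lies outside $[0.6n,0.7n]$ we also have $\gamma d^2/2\le0.0735n^3$, and $0.0735<2/27$. Compare the last bound in (\ref{htwo}) with (\ref{lower}). After discarding at most $p^{-n^2}L$ groups, we may assume that $0.6n\le d\le0.7n$ and that $n-d-\gamma=O(1)$. In particular $a=O(1)$, so (\ref{htwo}) gives
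\begin{equation}\label{htwob}
|H^2(Q;C)|\le p^{\sigma\binom{d+1}2+O(n)}.
\end{equation}
Repeating the comparison with $\sigma$ in place of $\gamma$, we may assume at the same cost that $\delta=n-d-\sigma$ is $O(1)$.

For each $d$ there now remain only boundedly many pairs $(Q,C)$. We can write $Q=\F_p^{d_0}\times Q_1$ and $C=\F_p^{s_0}\times C_1$, where $d_0\ge d-\delta$ and $s_0\ge\sigma-\delta$. The group $\GL_{d_0}(\F_p)\times\GL_{s_0}(\F_p)$ acts on $H^2(Q;C)$, and classes in the same orbit give isomorphic groups. Now $H^2(\F_p^{d_0};\F_p^{s_0})$ is an equivariant direct summand of $H^2(Q;C)$. So the proportion of $H^2(Q;C)$ fixed by any element is at most the proportion fixed in this summand. By Burnside's lemma and Lemma \ref{burnside}, the number of orbits is at most
$$\bigl(1+O(p^{-cn^2})\bigr)\frac{|H^2(Q;C)|}{|\GL_{d_0}(\F_p)|\,|\GL_{s_0}(\F_p)|}.$$
If $\delta=0$, then $Q=\F_p^d$ and $C=\F_p^{n-d}$, and this is $(1+O(p^{-cn^2}))L_d$. If $\delta\ge1$, then by (\ref{htwob}) it is at most $p^{-\binom{d+1}2+O(n)}L_d$. Summing over $d$ completes the proof.
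\end{proof}

We can now prove the two theorems stated in \S\ref{intro}.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{suxia} and Lemma \ref{density}, almost every group of order $p^n$ is some $G_\xi$, with $\xi$ good, $d\geq0.6n$, and $\Aut(G_\xi)$ a $p$--group. For large $n$ the results of \S\S\ref{pres}--\ref{real} apply to it. The presentations are those of Lemma \ref{efficient} and the start of \S\ref{real}. The list of complexes is complete by Lemma \ref{realize}. Its members are distinguished by the Euler characteristic and Lemma \ref{bias}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $p=2$ and $n=\lfloor\log_2x\rfloor$. By Theorem \ref{suxia} and Lemma \ref{density}, all but a proportion $O(2^{-cn})=O(x^{-c})$ of the groups of order at most $x$ are of the form $G_\xi$, with $\xi$ good and $d\ge0.6n$. Let $Y=Y_1$, which comes from an efficient presentation by Lemma \ref{efficient}. Then (i) is Lemma \ref{realize}, (ii) is Lemma \ref{modules} and (iii) is Lemma \ref{nogap}. By (i), each of these groups has the D(2) property.
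\end{proof}

\bigskip
\noindent{\it Note on sources}: The device behind (R3), equating two commutators so that each inherits the centralizer of the other, is in the spirit of Wisliceny's presentations with few relators \cite{Wisl}. Raising a relator to a power in order to realize the values of the bias follows the treatment of finite abelian groups in \cite{Brow, Metz}.

\end{document}
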